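\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calV}{\mathscr{V}}
\newcommand{\calX}{\mathscr{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Aut}{\operatorname{Aut}}
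\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Hermitian variations and non-K\"ahler Calabi--Yau manifolds]{Hermitian variations of Hodge structure and moduli of non-K\"ahler Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every arithmetic quotient of a Hermitian symmetric domain is, up to commensurability, the full moduli space of a compact complex manifold with trivial canonical bundle. The manifold can be chosen so that a Tate twist of any given Hermitian variation of Hodge structure occurs in the cohomology of the universal family. This covers Gross's variation of type $E_7$ and the variations with real multiplication of Friedman and Laza, which cannot be obtained from abelian varieties. The manifolds are balanced but not K\"ahler.
\end{abstract}
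\maketitle

\section*{Introduction}

Let $S=\Gamma\backslash\calD$ be a smooth arithmetic quotient of a Hermitian symmetric domain. The representations of the underlying algebraic group give variations of Hodge structure on $S$, the \textsl{Hermitian VHS}. Gross \cite{Gro} singled out one of Calabi--Yau type on each tube domain and asked whether it comes from geometry. Sheng and Zuo \cite{SZ} extended his construction to all domains, and Friedman and Laza \cite{FL1} classified the Hermitian VHS of Calabi--Yau type over $\R$. In \cite{FL2} they constructed, for each totally real field $E_0$ of degree $d$, a weight three example with real multiplication by $E_0$ over the domain $\mathrm{II}_6\times\mathrm{IV}_{10}^{\,d-1}$, and they raised the same question for it.

When $S$ is of abelian type, it parametrizes motives built from abelian varieties \cite{Del, Mil}. Zhang \cite{Zh1, Zh2} gave explicit realizations of this kind for several variations of Calabi--Yau type. By Deligne's classification, abelian varieties are of no use for the types $E_6$ and $E_7$, or for the mixed type $D$ to which the examples of \cite{FL2} with $d>1$ belong. In these cases two things are missing: a family of compact manifolds of which $S$ is the moduli space, and an appearance of the Hermitian VHS in its cohomology. We supply both, for all types at once, by allowing manifolds which are not K\"ahler.

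For a compact complex manifold $X$, let $F^pH^d(X,\C)$ be the space of classes of closed forms with at least $p$ holomorphic differentials. Given a proper holomorphic submersion $f\colon\calX\to S$, we call a VHS of weight $d$ a \textsl{sub-VHS} of $R^df_*\Q$ if it is a sub-local system whose Hodge filtration is induced by $F^\bullet$ on every fiber. Its $(p,q)$-part then consists exactly of those of its classes which contain a closed form of type $(p,q)$ (Lemma~\ref{puretype}).

\begin{mainthm}\label{thm1}
Let $\calV$ be a Hermitian $\Q$-VHS of weight $n$ on $S=\Gamma\backslash\calD$. There is a proper holomorphic submersion $f\colon\calX\to S$, whose fibers are connected balanced manifolds with trivial canonical bundle and $b_1=0$, with the following properties.
\begin{enumerate}
\item[\rm(i)] For some $c\geq 0$, $\calV(-c)$ is a sub-VHS of $R^{n+2c}f_*\Q$.
\item[\rm(ii)] At each point of $S$, the family $f$ is the universal deformation of its fiber.
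\item[\rm(iii)] Every compact complex manifold deformation equivalent to a fiber of $f$ is isomorphic to a fiber of $f$. The set of isomorphism classes of these manifolds is $\Gamma'\backslash\calD$, where $\Gamma'\subseteq\Aut\calD$ contains $\Gamma$ with finite index.
\end{enumerate}
\end{mainthm}

\begin{remark*}
No polarization or other extra structure is imposed in (ii) and (iii). For example, there is a compact complex manifold with trivial canonical bundle and exactly $27$ moduli, whose moduli space is an arithmetic quotient of the domain $\mathrm{EVII}$ and whose cohomology carries Gross's VHS with Hodge numbers $(1,27,27,1)$. Likewise, for every $E_0$ there is one with $15+10(d-1)$ moduli carrying the VHS of \cite{FL2}.
\end{remark*}

The theorem follows from an equivariant statement over $\calD$. A \textsl{marking} of a manifold will mean an isomorphism of its fundamental group with a fixed group, up to conjugation.

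\begin{mainthm}\label{thm2}
Let $V$ be the representation defining $\calV$. There are a closed manifold $X$, an action of $\Gamma$ on $X$, and a $\Gamma$-invariant complex structure on $\calD\times X$ making it a holomorphic family over $\calD$, such that the fibers $X_x$ are balanced, have trivial canonical bundle and $b_1=0$, and:
\begin{enumerate}
\item[\rm(i)] There is a $\Gamma$-equivariant injection $\iota\colon V\to H^{n+2c}(X,\Q)$ with $\iota^{-1}F^{p+c}H^{n+2c}(X_x,\C)=F_x^pV_\C$ for all $p$ and $x$.
\item[\rm(ii)] $H^0(X_x,\Theta)=0$, and the Kodaira--Spencer map $T_x\calD\to H^1(X_x,\Theta)$ is an isomorphism.
\item[\rm(iii)] Every marked manifold deformation equivalent to some $X_x$ is isomorphic, as a marked manifold, to exactly one $X_y$.
\item[\rm(iv)] Changes of marking identify the points of $\calD$ by the action of a discrete subgroup $\Gamma'$ of $\Aut\calD$.
\end{enumerate}
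\end{mainthm}

Indeed, one takes $\calX=\Gamma\backslash(\calD\times X)$. The discrete group $\Gamma'$ contains the lattice $\Gamma$, so the index is finite.

We stress what is not proved. The manifolds $X_x$ have large dimension, they are not K\"ahler, and the Hodge decomposition is asserted only on the image of $\iota$. Theorem~\ref{thm1} therefore answers the realization question among compact complex manifolds. It does not show that $\calV$ is motivic, and it does not decide whether $\calV$ occurs in projective Calabi--Yau threefolds (see \cite{Lam, GK} for discussions of that problem).

Each $X_x$ is a free quotient of a principal torus bundle over a complex torus. Families of non-algebraic tori with the monodromy of $\calV$ are classical, Griffiths' intermediate Jacobians being an example. But a torus records only one step of the Hodge filtration, and it has too many deformations. One device removes both defects. We choose the curvature of the torus bundle to be the system of quadrics which defines the compact dual $\check\calD$ in projective space. Integrability of the complex structure then confines the deformations to $\check\calD$. At the same time the quadrics become relations in cohomology, so that a graded piece of the homogeneous coordinate ring of $\check\calD$ appears there, filtered by the order of vanishing at $x$. By the Borel--Weil theorem, every Hermitian Hodge filtration is of this kind.

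Several ingredients are borrowed. The quadrics are Kostant's (see \cite{Lic}). Deformations of torus bundles and nilmanifolds were studied by Catanese \cite{Cat} and Rollenske \cite{Ro1, Ro2}, and our proof of (iii) adapts Catanese's argument for tori. Building linear algebra into a manifold in order to constrain its Hodge structure goes back to Voisin \cite{Voi}. Free actions of elementary abelian $3$-groups with rigid quotient appear in \cite{DG}.

The paper is organized as follows. Section 1 collects the facts we need about Cartan products and nilmanifolds. The manifolds are constructed in Section 2. In Section 3 we compute the Hodge filtration and prove part (i) of Theorem~\ref{thm2}. Section 4 treats small deformations, deformations in the large and isomorphisms, and proves the other three parts.

\section{Preliminaries}

We fix a connected reductive group $G$ over $\Q$ and a connected component $\calD$ of a Shimura datum for $G$ in the sense of \cite[2.1.1]{Del}, with $m=\dim\calD>0$. The group $\Gamma$ is a torsion free arithmetic subgroup of $G^{\mathrm{der}}(\Q)$ preserving $\calD$. A Hermitian $\Q$-VHS of weight $n$ is the variation attached to a rational representation $V$ of $G$ which is pure of weight $n$. After a Tate twist we may assume that $V^{p,n-p}=0$ unless $0\leq p\leq n$.

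Let $\fg$ be the Lie algebra of $G^{\mathrm{der}}$. We write $B$ for the Killing form and for the forms it induces on exterior powers. A point $x\in\calD$ gives a decomposition $\fg_\C=\fp^+\oplus\fk\oplus\fp^-$, with $F^1_x\fg_\C=\fp^+$, $F^0_x\fg_\C=\fp^+\oplus\fk$ and $T_x\calD=\fp^-$. An irreducible $\fg_\C$-module $M$ is graded by
$$M=\bigoplus_{j\geq0}M[j],\qquad M[0]=\{u\in M:\fp^+u=0\},\qquad M[j]=(\fp^-)^jM[0].$$
The pieces are the eigenspaces of a central element of $\fk$, and $M[0]$ is an irreducible $\fk$-module.

Choose a finite Galois extension $L\subset\C$ of $\Q$ which splits $G$. We regard a representation $A$ over $L$ as a representation over $\Q$, and unlabeled tensor products of such representations are over $\Q$. Thus $A_\C=\bigoplus_\tau A_\tau$, where $\tau$ runs over the embeddings of $L$ in $\C$. The summand for the inclusion is written $A_1$.

The line $\ell_x=\bigwedge^m\fp^+$ is a highest weight line in $\bigwedge^m\fg_\C$. The irreducible submodule it generates does not depend on $x$ and is defined over $L$. Call its $L$-form $W\subseteq\bigwedge^m\fg_L$. From now on we view $\ell_x=W_1[0]$ as a line in $W_\C$, and $w$ denotes a generator of it. Since $B$ pairs $\fp^+$ perfectly with $\fp^-=\overline{\fp^+}$, we have $B(w,\bar w)\neq0$ in $\bigwedge^m\fg_\C$. The map $\xi\mapsto\xi w$ is injective on $\fp^-$: if $\xi w=0$, then $[\xi,\fp^+]\subseteq\fp^+\cap\fk=0$, so that $[\xi,\bar\xi]=0$ and $\xi=0$.

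The \textsl{Cartan product} of irreducible $\fg_\C$-modules is the submodule of their tensor product generated by the product of highest weight vectors. Let $A^0,\dots,A^k$ be irreducible representations over $L$. The sum over $\tau$ of the Cartan products of $A^0_\tau,\dots,A^k_\tau$ is stable under $\Aut(\C)$. It is therefore the complexification of a rational subspace
$$A^0\odot\dots\odot A^k\subseteq A^0\otimes\dots\otimes A^k.$$

\begin{lemma}[Kostant]\label{quadrics}
For $k\geq1$, a tensor lies in $A^0\odot\dots\odot A^k$ if and only if, for all $i<j$, it lies in $(A^i\odot A^j)\otimes\bigotimes_{l\neq i,j}A^l$.
\end{lemma}
\begin{proof}
Necessity is clear. The conditions exclude the summands $A^0_{\tau_0}\otimes\dots\otimes A^k_{\tau_k}$ in which the $\tau_i$ are not all equal, so we may fix $\tau$. Let $\lambda_i$ be the highest weight of $A^i_\tau$. The Casimir operator of the tensor product is a sum of terms involving one or two factors. On a tensor satisfying the conditions, each term acts by the same scalar as on the product of the highest weight vectors. Hence the Casimir operator acts by its value for the weight $\sum\lambda_i$. On every constituent other than the Cartan product its value is strictly smaller.
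\end{proof}

Let $T_j\subseteq W_\C^{\otimes k}$ be spanned by the pure tensors having at most $j$ factors outside $\ell_x$.

\begin{lemma}\label{depth}
Let $U$ be an irreducible representation over $L$, let $M=U\odot W\odot\dots\odot W$ with $k$ factors $W$, and let $M_1\subseteq M_\C$ be the summand for the inclusion of $L$. For $0\leq j<k$,
$$M_\C\cap(U_\C\otimes T_j)=M_1[0]\oplus\dots\oplus M_1[j].$$
The same holds if the factor $U$ is omitted.
\end{lemma}
\begin{proof}
The space $T_j$ is the sum of its components in the spaces $W_{\tau_1}\otimes\dots\otimes W_{\tau_k}$. As $j<k$, such a component is zero unless some $\tau_i$ is the inclusion. So the left side, which we call $I$, lies in $M_1$. It is stable under $\fp^+\oplus\fk$, and in particular graded. It contains the right side, because $M_1[0]=U_1[0]\otimes w^{\otimes k}$.

Put $d=j+1\leq k$. If $I$ had a nonzero element of degree $\geq d$, we could apply elements of $\fp^+$ to obtain one of degree $d$. Consider the projection of $U_1\otimes W_1^{\otimes k}$ onto
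$$U_1[0]\otimes W_1[1]^{\otimes d}\otimes W_1[0]^{\otimes(k-d)}.$$
It kills $I$. For $\xi_i\in\fp^-$ and $u\in U_1[0]$, it sends $\xi_1\cdots\xi_d(u\otimes w^{\otimes k})$ to
$$\sum_{\sigma\in\mathfrak S_d}u\otimes\xi_{\sigma(1)}w\otimes\dots\otimes\xi_{\sigma(d)}w\otimes w^{\otimes(k-d)}.$$
Thus its composition with the surjection $\Sym^d\fp^-\otimes U_1[0]\to M_1[d]$ is injective, and $I\cap M_1[d]=0$. The proof without $U$ is identical.
\end{proof}

We turn to complex manifolds.

\begin{lemma}\label{puretype}
On a complex manifold, $F^pH^{p+q}\cap\overline{F^qH^{p+q}}$ is the space of classes of closed forms of type $(p,q)$.
\end{lemma}
\begin{proof}
Suppose that $\alpha\in F^p$ and $\beta\in\overline{F^q}$ are closed and $\alpha-\beta=d\gamma$. Since $\gamma$ has degree $p+q-1$, it is a sum $\gamma'+\gamma''$ with $\gamma'\in F^p$ and $\gamma''\in\overline{F^q}$. The form $\alpha-d\gamma'=\beta+d\gamma''$ has type $(p,q)$. The converse is clear.
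\end{proof}

Let $\fn=\fa\oplus\fc$ be a Lie algebra over $\Q$ in which $\fc$ is central and contains $[\fn,\fn]$. We regard $\fn_\R$ and $\fn_\C$ as groups under $y*z=y+z+\frac12[y,z]$. Let $\Lambda\subset\fn$ be a lattice closed under this product, and put $N=\Lambda\backslash\fn_\R$. Suppose that $\ff\subset\fn_\C$ is a subalgebra with
\begin{equation}\label{admissible}
\fn_\C=\ff\oplus\bar\ff,\qquad \ff=(\ff\cap\fa_\C)\oplus(\ff\cap\fc_\C).
\end{equation}
Then $\ff$ is the space of $(0,1)$-vectors of a left invariant complex structure on $N$. This makes $N$ a holomorphic principal torus bundle over a complex torus. The tangent sheaf is an extension of one trivial bundle by another, so the canonical bundle is trivial.

\begin{proposition}\label{nil}
In this situation:
\begin{enumerate}
\item[\rm(i)] $H^*(N,\Q)$ is the cohomology of the complex $\bigwedge^*\fn^\vee$ of invariant forms, and its Hodge filtration is induced by the Hodge filtration on $\bigwedge^*\fn_\C^\vee$.
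\item[\rm(ii)] $H^*(N,\Theta)$ is the Lie algebra cohomology $H^*(\ff,\fn_\C/\ff)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first assertion of (i) is Nomizu's theorem \cite{Nom}. Averaging over $N$ the coefficients of a form in an invariant frame gives a projection onto the invariant forms. It commutes with $d$, because the group is unimodular, and it preserves types. This proves the second assertion.

For these complex structures, invariant forms compute Dolbeault cohomology \cite{CFGU, CF}. The five lemma, applied to the extension above, gives the same for forms with values in $\Theta$. The complex of invariant $\Theta$-valued $(0,q)$-forms is the Chevalley--Eilenberg complex of $\ff$ with coefficients in $\fn_\C/\ff$; compare \cite{Ro1}.
\end{proof}

\section{Construction of the manifolds}

Let $K=\Q(\zeta)$, where $\zeta=e^{2\pi i/3}$. Fix the integers
\begin{equation}\label{constants}
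k=\max(n+1,3),\qquad \alpha=3(n+k+1),\qquad c=2\alpha+8.
\end{equation}
Let $\Phi=\mu_3^{k+4}$. We write its character group additively, with basis $e_0,e_1,\dots,e_k,e_*,\delta_1,\delta_2$ over $\mathbb F_3$.

\begin{definition}
A \textsl{block} consists of a rational representation $A$ of $G$, a character $\chi$ of $\Phi$, and two equivariant holomorphic families of subspaces $A'_x,A''_x\subseteq A_\C$, $x\in\calD$, such that $A_\C=A'_x\oplus\overline{A''_x}$. The block is \textsl{constant} if $A'_x=0$ and $A''_x=A_\C$.
\end{definition}

A block contributes the summand $A\otimes K$ to the Lie algebra, and $\Phi$ acts on it through $\chi$ and multiplication on $K$. The two embeddings of $K$ give
$$(A\otimes K)_\C=A_\C\oplus A_\C,$$
where $\Phi$ acts by $\chi$ on the first summand and by $-\chi$ on the second. Complex conjugation sends $(a,a')$ to $(\bar a',\bar a)$. Thus $A'_x\oplus A''_x$ is complementary to its conjugate, and we take it as the space of $(0,1)$-vectors. A form on the first summand will be called \textsl{linear}. It has type $(1,0)$ exactly when it vanishes on $A'_x$.

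A bilinear map $\beta\colon A\times A^\sharp\to C$ extends to the tensor products with $K$ either bilinearly, or sesquilinearly with conjugation in the second variable. The first component of the complexified map sends $((a,a'),(b,b'))$ to $\beta(a,b)$ in the bilinear case and to $\beta(a,b')$ in the sesquilinear case.

We need three such maps on $W$. Complex conjugation acts on $\bigwedge^m\fg_L$ through $L$; denote it by $v\mapsto v^\dagger$. Define
$$Q\colon W\times W\to L,\qquad Q(u,v)=B(u,v^\dagger).$$
The other two are the exterior product and the contraction by means of $B$:
$$W\times\fg\to\textstyle\bigwedge^{m+1}\fg_L,\quad(u,\xi)\mapsto u\wedge\xi,\qquad W\times\fg\to\bigwedge^{m-1}\fg_L,\quad(u,\xi)\mapsto u\,\llcorner\,\xi.$$
All three are $L$-linear in $u$, and we extend them $\C$-bilinearly. Set
$$H_x=\{v\in W_\C:Q(w,v)=0\}.$$
If $v_1\in W_1\subseteq\bigwedge^m\fg_\C$ is the component of $v\in W_\C$, then $Q(w,\bar v)=B(w,\overline{v_1})$, placed in the summand $L_1$ of $L_\C$. Hence $H_x$ is a hyperplane and $W_\C=\ell_x\oplus\overline{H_x}$. For $\xi\in\fg_\C$ we also have
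\begin{equation}\label{kernels}
w\wedge\xi=0\iff\xi\in F^1_x\fg_\C,\qquad w\,\llcorner\,\xi=0\iff\xi\in F^0_x\fg_\C.
\end{equation}

Decompose $V\otimes L=\bigoplus_aV_a$ into irreducible representations over $L$, and let $U_a$ be the $L$-dual of $V_a$.

\begin{definition}\label{defn0}
The Lie algebra $\fn_0$ has the following generating blocks.
$$\begin{array}{l|l|l}
\text{block}&(A'_x,A''_x)&\text{character}\\\hline
W^{(i)}=W,\ 1\leq i\leq k&(\ell_x,H_x)&e_i\\
\fg&(F^1_x\fg_\C,F^0_x\fg_\C)&e_*\\
U_a&\text{constant}&e_0\\
Y=(W^{\otimes k})^\vee&\text{constant}&-(e_0+\dots+e_k)
\end{array}$$
It has one constant central block for each of the following maps, namely its target. In the third row the indices are taken modulo $k$.
$$\begin{array}{l|l|l|l}
\text{pair}&\text{map}&\text{extension}&\text{character}\\\hline
W^{(i)},W^{(j)},\ i<j&\text{projection to }(W\otimes W)/(W\odot W)&\text{bilinear}&e_i+e_j\\
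U_a,W^{(i)}&\text{projection to }(U_a\otimes W)/(U_a\odot W)&\text{bilinear}&e_0+e_i\\
W^{(i)},W^{(i+1)}&Q&\text{sesquilinear}&e_i-e_{i+1}\\
W^{(1)},\fg&\wedge&\text{bilinear}&e_1+e_*\\
W^{(1)},\fg&\llcorner&\text{sesquilinear}&e_1-e_*
\end{array}$$
The bracket is the sum of these maps, extended by antisymmetry.
\end{definition}

The next algebra will serve to adjust weights. Let $\fh$ consist of five constant blocks with $A=\Q$, and let $z_1,\dots,z_5$ be their linear coordinates, viewed as invariant $1$-forms. The bracket is specified by
$$dz_1=\dots=dz_4=0,\qquad dz_5=z_1\wedge z_2-z_3\wedge\bar z_4,$$
and the characters are $\delta_1$, $\delta_2$, $\delta_2-\delta_1$, $\delta_1$ and $\delta_1+\delta_2$.

Let $\Sigma$ be the set of characters of the constant blocks of $\fn_0$ and $\fh$. Since $k\geq3$, inspection gives:

\begin{lemma}\label{characters}
The set $\Sigma$ generates the character group. It is disjoint from $-\Sigma$, and it contains none of $0,\pm e_1,\dots,\pm e_k,\pm e_*$. Each nonzero element of $\langle\delta_1,\delta_2\rangle$ lies in $\Sigma\cup-\Sigma$. \qed
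\end{lemma}

Finally we add copies of the elliptic curve $E=\C/\Z[\zeta]$. Each is a constant block with $A=\Q$, no brackets, and character in $\Sigma$. There are three kinds.

\begin{enumerate}
\item[(a)] For each $\varphi\neq1$ in $\Phi$, choose $\chi\in\Sigma\cap\langle\delta_1,\delta_2\rangle$ trivial on $\varphi$, and a homomorphism $\psi\colon\Phi\to\Z/3$ with $\psi(\varphi)\neq0$. Take a copy of $E$ on which $g\in\Phi$ acts by $z\mapsto\chi(g)z+\psi(g)/(1-\zeta)$. This is an action, because the point $1/(1-\zeta)$ has order $3$ and is fixed by $\zeta$. The element $\varphi$ acts without fixed points.
\item[(b)] Take $n+c$ copies with linear action for each of the characters $\delta_1$, $\delta_2$ and $\delta_1+\delta_2$.
\item[(c)] Take further copies with linear action, so that $\Phi$ has trivial determinant on the sum of the $(1,0)$-spaces of all the blocks of the algebra $\fn$ below. This is possible because $\Sigma$ generates.
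\end{enumerate}

If there are $s$ copies altogether, put $\fn=\fn_0\oplus\fh^{\oplus\alpha}\oplus K^s$. Let $\fc$ be the sum of the central blocks of Definition~\ref{defn0} and of the fifth blocks of the copies of $\fh$, and let $\fa$ be the sum of the others. Choose a $\Gamma$-stable lattice $A_\Z$ in each block, and let $\Lambda=\bigoplus A_\Z\otimes\Z[\zeta]$. By enlarging the lattices in $\fc$, we arrange that $\frac12[\Lambda,\Lambda]\subseteq\Lambda$. The groups $\Phi$ and $\Gamma$ then act on $N=\Lambda\backslash\fn_\R$. The actions commute, and that of $\Phi$ is free by (a). The translations in (a) act trivially on invariant tensors. Define
$$X=N/\Phi,\qquad\ff_x=\bigoplus_{\text{blocks}}(A'_x\oplus A''_x)\subset\fn_\C.$$

\begin{proposition}\label{family}
The spaces $\ff_x$ define a $\Gamma$-equivariant holomorphic family of complex structures $N_x$ on $N$ and $X_x$ on $X$. Each $X_x$ is balanced and has trivial canonical bundle, and $b_1(X)=0$.
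\end{proposition}
\begin{proof}
The conditions \eqref{admissible} hold by construction. The central blocks are constant, so $\ff_x$ is a subalgebra provided that the first component of every bracket vanishes on it. This is automatic when the first argument lies in a constant block. The remaining conditions are
$$w\otimes w\in(W\odot W)_\C,\qquad Q(w,H_x)=0,\qquad w\wedge F^1_x\fg_\C=0,\qquad w\,\llcorner\,F^0_x\fg_\C=0,$$
and they all hold.

Let $\mathfrak s$ be a real complement to $\ff_x$ in $\fn_\C$, compatible with $\fa_\C\oplus\fc_\C$. Solving first in $\fa_\C$ and then in $\fc_\C$, one sees that $*\colon\mathfrak s\times\ff_x\to\fn_\C$ is a diffeomorphism. Taking for $\mathfrak s$ a complex subspace, locally independent of $x$, we see that the coset spaces of the subgroups $\ff_x$ form a complex manifold, submersive over $\calD$. Taking $\mathfrak s=\fn_\R$ identifies this manifold with $\calD\times\fn_\R$. Left translations, $\Phi$ and $\Gamma$ act on it holomorphically. This gives the families.

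By (c), the trivialization of the canonical bundle of $N_x$ descends to $X_x$. By Lemma~\ref{characters}, $\Phi$ has no invariants in $\fn$, so $b_1(X)=0$. Let $\omega$ be a Hermitian form on $N_x$ which is left invariant and $\Phi$-invariant, and let $r=\dim_\C N_x$. Then $d\omega^{r-1}$ corresponds, through the volume form, to a $\Phi$-invariant vector of $\fn_\R$. Hence it vanishes, which says that $\omega$ is balanced.
\end{proof}

\section{The Hodge filtration}

Throughout this section $x$ is fixed, and we compute with invariant forms, as Proposition~\ref{nil} allows. For $v\in V_\C=\bigoplus_aV_a\otimes_L\C$, let $v_a$ be its components. Let $b_a$ be the least $p$ for which $V_a\otimes_L\C$ meets $V^{p,n-p}$ nontrivially. It does not depend on $x$, and $0\leq b_a\leq n$. The space $(U_a)_1[j]$ is dual to the part of $V_a\otimes_L\C$ with $p=b_a+j$.

Pair $V$ with $U_a$ by $\langle v,u\rangle=\Tr_{L/\Q}u(v_a)$. After complexification, $\langle v,u\rangle=u(v_a)$ for $u\in(U_a)_1$. For $v\in V_\C$, define a multilinear form on $Y_\C\times(U_a)_\C\times W^{(1)}_\C\times\dots\times W^{(k)}_\C$ by
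$$(y,u,w_1,\dots,w_k)\longmapsto\langle v,u\rangle\,y(w_1\otimes\dots\otimes w_k).$$
Viewed as a sum of products of linear forms on the generating blocks, it is a closed $(k+2)$-form on $\fn_0$. Let $\theta_a(v)$ be its class. This class is $\Phi$-invariant by the choice of the character of $Y$. It is $K$-rational for $v\in V$, and the map $\theta_a$ is $\Gamma$-equivariant.

We grade $\bigwedge^*(\fn_0)^\vee_\C$ by a free abelian group, giving independent degrees to the linear forms on each generating block and to their conjugates. The forms on the central blocks receive the degrees for which $d$ is homogeneous. This grading is compatible with the decomposition into types, so the Hodge filtration on cohomology is the direct sum of its restrictions to the graded pieces. The classes $\theta_a(v)$ for different $a$ lie in different pieces.

\begin{proposition}\label{order}
For $j\leq k$, we have $\theta_a(v)\in F^{j+2}$ if and only if $v_a\in F^{b_a+j}V_\C$.
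\end{proposition}
\begin{proof}
Linear forms on $Y$ and $U_a$ have type $(1,0)$, so both conditions hold for $j\leq0$. Assume that $1\leq j\leq k$, and let $M=U_a\odot W\odot\dots\odot W$.

In the graded piece containing $\theta_a(v)$, the space of $(k+2)$-forms is the dual of $(Y\otimes U_a\otimes W^{\otimes k})_\C$, and all of them are closed. A monomial $(k+1)$-form in this piece has exactly one central factor, which comes from one of the first two rows of the second table in Definition~\ref{defn0}. By Lemma~\ref{quadrics}, the exact forms are therefore the annihilator of $(Y\otimes M)_\C$. The forms in $F^{j+2}$ are the annihilator of $Y_\C\otimes(U_a)_\C\otimes T_{j-1}$. So a class lies in $F^{j+2}$ if and only if it vanishes on the intersection of these two spaces. By Lemma~\ref{depth}, the intersection is
$$Y_\C\otimes(M_1[0]\oplus\dots\oplus M_1[j-1]).$$

Thus $\theta_a(v)\in F^{j+2}$ if and only if contraction with $v$ kills $M_1[d]$ for all $d<j$. This happens if and only if $v$ kills $(U_a)_1[d]$ for all $d<j$. One implication is clear. For the other, let $u\in(U_a)_1[0]$ and $\xi_i\in\fp^-$. The component of $\xi_1\cdots\xi_d(u\otimes w^{\otimes k})$ in $(U_a)_1\otimes W_1[0]^{\otimes k}$ is $(\xi_1\cdots\xi_du)\otimes w^{\otimes k}$, and the vectors $\xi_1\cdots\xi_du$ span $(U_a)_1[d]$. Finally, $v$ kills $(U_a)_1[d]$ for all $d<j$ exactly when $v_a\in F^{b_a+j}$.
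\end{proof}

It remains to correct the shifts $b_a$, to pass from $K$ to $\Q$, and to make the weight agree with the degree. All three are done by multiplying with classes from the other factors of $N$.

\begin{proof}[Proof of Theorem~\ref{thm2}(i)]
On $\fh$, the class $\epsilon=[z_1\wedge z_2]=[z_3\wedge\bar z_4]$ is nonzero and $K$-rational, and it lies in $F^2\cap\overline{F^1}$. Let $\epsilon_1,\dots,\epsilon_\alpha$ be its copies. Their product is $\Phi$-invariant, because $3$ divides $\alpha$.

We have $3\delta_1=0$ and $\delta_1+\delta_2+2(\delta_1+\delta_2)=0$, and every integer $r\geq6$ is a sum of $3$'s and $4$'s. So for $6\leq r\leq n+c$ there is a nonzero $\Phi$-invariant product $\omega_r$ of $r$ of the forms $dz$ on the curves in (b). Put
$$\eta_a=\epsilon_1\cdots\epsilon_\alpha\cdot\omega_{b_a+6}\cdot\overline{\omega_{n+c-k-b_a}}.$$
For a tensor product of filtered complexes of finite dimensional vector spaces, the filtration on cohomology is the tensor product filtration. Using \eqref{constants}, we find that $\eta_a$ has degree $n+2c-k-2$ and that
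$$\eta_a\in F^{c+b_a-2},\qquad\eta_a\notin F^{c+b_a-1},\qquad\eta_a\in\overline{F^{c+n+1}}.$$
The last assertion holds because $\alpha+(n+c-k-b_a)\geq c+n+1$.

Now set
$$\theta(v)=\sum_a\theta_a(v)\,\eta_a,\qquad\iota(v)=\theta(v)+\overline{\theta(\bar v)}.$$
These are $\Phi$-invariant classes of degree $n+2c$. The map $\iota$ is $\C$-linear and $\Gamma$-equivariant. For $v\in V$ it is the trace from $K$ to $\Q$ of $\theta(v)$, so it sends $V$ into $H^{n+2c}(X,\Q)$. It does not depend on $x$.

Let $p\leq n+1$. The second term of $\iota(v)$ always lies in $F^{c+n+1}$. Hence $\iota(v)\in F^{p+c}$ if and only if $\theta(v)\in F^{p+c}$, that is, if and only if $\theta_a(v)\in F^{p-b_a+2}$ for every $a$. Since $p-b_a\leq k$, Proposition~\ref{order} shows that this is equivalent to $v\in F^pV_\C$. The case $p=n+1$ shows that $\iota$ is injective, and it also settles all larger $p$.
\end{proof}

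\begin{remark}
The class $\epsilon$ has both type $(2,0)$ and type $(1,1)$, so neither $N_x$ nor $X_x$ is K\"ahler. All the classes used above are pulled back from the torus at the base of $N_x$. The argument thus presents $\calV(-c)$, with its filtration, as a subquotient of the cohomology of a family of complex tori. This does not conflict with Deligne's classification, because the rational subspaces defining the subquotient are not sub-Hodge structures.
\end{remark}

\section{Deformations}

We begin with first order deformations. The finite group removes all of them except those which move the nonconstant blocks, and the quadrics control the rest.

\begin{proof}[Proof of Theorem~\ref{thm2}(ii)]
Write $\ff=\ff_x$. By Proposition~\ref{nil}, $H^q(X_x,\Theta)$ is computed by the $\Phi$-invariant cochains of $\ff$ with values in $\fn_\C/\ff$. There are no invariant $0$-cochains. So $H^0(X_x,\Theta)=0$, and $H^1(X_x,\Theta)$ is the space of $\Phi$-equivariant maps $\phi\colon\ff\to\fn_\C/\ff$ satisfying
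\begin{equation}\label{cocycle}
\phi[y,z]=[\phi y,z]+[y,\phi z]\qquad(y,z\in\ff).
\end{equation}

The constant blocks contribute characters in $-\Sigma$ to $\ff$ and characters in $\Sigma$ to $\fn_\C/\ff$. By Lemma~\ref{characters}, an equivariant $\phi$ therefore has only the components
\begin{align*}
\phi_i&\colon\ell_x\to W_\C/\ell_x,&\phi_i'&\colon H_x\to W_\C/H_x,\\
\phi_*&\colon F^1_x\fg_\C\to\fg_\C/F^1_x\fg_\C,&\phi_*'&\colon F^0_x\fg_\C\to\fg_\C/F^0_x\fg_\C,
\end{align*}
on the blocks $W^{(i)}$ and $\fg$. In particular, the left side of \eqref{cocycle} is zero. The condition for the first row of the table of brackets reads
$$\phi_iw\otimes w+w\otimes\phi_jw\in(W\odot W)_\C\qquad(i<j).$$
By Lemma~\ref{depth}, for two factors $W$ and without $U$, such a tensor is congruent modulo $w\otimes w$ to $\xi w\otimes w+w\otimes\xi w$ for some $\xi\in\fp^-$. Hence there is a single $\xi\in\fp^-$ with $\phi_iw=\xi w$ for all $i$. The last three rows give
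\begin{align*}
Q(\xi w,v)+Q(w,\phi'_{i+1}v)&=0&&(v\in H_x),\\
\xi w\wedge y+w\wedge\phi_*y&=0&&(y\in F^1_x\fg_\C),\\
\xi w\,\llcorner\,y+w\,\llcorner\,\phi'_*y&=0&&(y\in F^0_x\fg_\C).
\end{align*}
By the definition of $H_x$ and by \eqref{kernels}, these equations determine the remaining components. So $\phi\mapsto\xi$ embeds $H^1(X_x,\Theta)$ in $\fp^-$.

The Kodaira--Spencer class of $\xi\in\fp^-=T_x\calD$ is, up to sign, the derivative of $x\mapsto\ff_x$ in the direction $\xi$. It has $\phi_iw=\xi w$. The Kodaira--Spencer map is therefore an isomorphism.
\end{proof}

By the completeness theorem \cite{KS}, the family is complete at every point, and hence it is the Kuranishi family. It is universal because the fibers have no vector fields \cite{Wav}.

To pass to deformations in the large, we use periods of $1$-forms on $N$. On a compact complex manifold, the closed holomorphic $1$-forms inject into $H^1$, and their image $P$ satisfies $P\cap\bar P=0$, because pluriharmonic functions are constant. The space $[\fn,\fn]_\C\subseteq\fc_\C$ is $\Phi$-stable, so by Lemma~\ref{characters} it is the sum of its parts of type $(1,0)$ and $(0,1)$. Consequently, on $N_x$ the space $P=P_x$ is the annihilator of $\ff_x$ in $H^1(N,\C)=(\fn/[\fn,\fn])^\vee_\C$, and it has half the dimension. Looking at the block $\fg$, we see that $x\mapsto P_x$ is a holomorphic embedding of $\calD$ in a Grassmannian.

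The group $\pi=\pi_1(X)$ acts on $\fn_\R$ by compositions of left translations with elements of $\Phi$, and $X=\pi\backslash\fn_\R$. We use $\pi$ for the markings. A marked manifold has a distinguished $\Phi$-cover, and the first cohomology of this cover is identified with that of $N$, up to the action of $\Phi$. As $P_x$ is $\Phi$-stable, the marked manifold $X_x$ determines $x$.

\begin{proof}[Proof of Theorem~\ref{thm2}(iii)]
Consider a proper holomorphic submersion over a connected complex manifold, with continuously marked fibers $Z_t$. The set of $t$ for which $Z_t$ is isomorphic as a marked manifold to some $X_x$ is open, by completeness. We must show that it is closed. Suppose that $t_j\to t_0$ and $Z_{t_j}\cong X_{x_j}$. After a smooth trivialization, we may regard the $Z_{t_j}$ as complex structures $I_j$ on $X$, or on $N$, converging smoothly to the structure $I_0$ of $Z_{t_0}$. We pass to subsequences freely.

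\smallskip
\noindent\emph{The points $x_j$ converge in $\calD$.} We may assume that $x_j\to x_0\in\check\calD$. Take $L^2$-orthonormal bases of the closed holomorphic $1$-forms on $(N,I_j)$. By elliptic regularity they converge to an orthonormal set of closed holomorphic forms on $(N,I_0)$. Hence the limit of the $P_{x_j}$ is complementary to its conjugate. On the block $\fg$, this says that
$$\fg_\C=F^1_{x_0}\fg_\C\oplus\overline{F^0_{x_0}\fg_\C}.$$
It follows that $\fg_\R$ surjects onto $\fg_\C/F^0_{x_0}\fg_\C$. The orbit of $x_0$ under $G(\R)^+$ is then open in $\check\calD$, so it meets $\calD$, and $x_0\in\calD$.

\smallskip
\noindent\emph{The isomorphisms converge.} Lift them to $\pi$-equivariant maps $\fn_\R\to\fn_\R$, written as $y\mapsto y*u_j(y)$. Equivariance means that $u_j$ descends to a $\Phi$-equivariant map $N\to\fn_\R$. Let $\vartheta$ be the Maurer--Cartan form. Its pullback is
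$$\vartheta+du_j-[u_j,\vartheta]-\tfrac12[u_j,du_j],$$
and this form intertwines $I_j$ with the complex structure $J_j$ on $\fn_\R$ defined by $\ff_{x_j}$. Put
$$D_ju=du+J_j\circ du\circ I_j,$$
and write $u_j=u'_j+u''_j$ according to $\fn=\fa\oplus\fc$. Then $D_ju'_j$ is expressed in terms of $\vartheta$, $I_j$ and $J_j$, while $D_ju''_j$ is expressed in terms of these, $u'_j$ and $du'_j$.

The operators $D_j$ converge to a Cauchy--Riemann operator $D_0$, which has injective symbol. Its kernel on $\Phi$-equivariant maps is zero, since holomorphic functions on $(N,I_0)$ are constant and $\fn^\Phi=0$. So for each Sobolev index $r$ there is an estimate $\|u\|_{r+1}\leq C_r\|D_ju\|_r$, uniform for large $j$. It bounds first $u'_j$, and then $u''_j$, in every Sobolev norm. In the limit we obtain a holomorphic map $h\colon Z_{t_0}\to X_{x_0}$ which preserves the markings.

\smallskip
\noindent\emph{The limit is an isomorphism.} Both manifolds are aspherical, so $h$ is a homotopy equivalence. It has degree one and is therefore bimeromorphic. Let $r$ be the common complex dimension. Suppose that $h$ is not an isomorphism. Then it is one over the complement of a set $C$ of codimension at least two, and $C'=h^{-1}(C)$ contains a divisor, namely the zero set of the Jacobian. We have
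$$H_{2r-1}(Z_{t_0},C')\cong H_{2r-1}(X_{x_0},C)\cong H_{2r-1}(X_{x_0})\cong H_{2r-1}(Z_{t_0}).$$
By the exact sequence of the pair, the nonzero group $H_{2r-2}(C')$ injects into $H_{2r-2}(Z_{t_0})$. But $h_*$ kills it, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(iv)]
Suppose that an automorphism $\gamma$ of $\pi$ is induced by an isomorphism between two of the $X_x$. Change the marking of the whole family by $\gamma$ and apply (iii). We find for each $x$ a unique $g(x)$ such that $\gamma$ is induced by an isomorphism $X_x\to X_{g(x)}$. The map $g$ is bijective, and it is holomorphic by universality. These maps form a subgroup $\Gamma'$ of $\Aut\calD$. It contains $\Gamma$, and its orbits are the isomorphism classes.

To prove that $\Gamma'$ is discrete, we may pass to a subgroup of finite index. So assume that $\gamma$ preserves $\Lambda$ and acts trivially on $\Phi=\pi/\Lambda$, and that $g$ lies in the identity component of $\Aut\calD$. Then $\gamma$ acts on $H_1(N,\Z)$ and commutes with $\Phi$. It therefore induces a $K$-linear automorphism of the block $\fg\otimes K$, which preserves a lattice independent of $\gamma$. Since it comes from holomorphic maps, its extension to $\fg_\C$ satisfies
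$$\gamma(F^1_x\fg_\C)=F^1_{g(x)}\fg_\C,\qquad\gamma\bigl(\overline{F^0_x\fg_\C}\bigr)=\overline{F^0_{g(x)}\fg_\C}\qquad(x\in\calD).$$

Write $\fg_\C=\fg'\oplus\fg''$, where $\fg'$ comes from the noncompact real factors and $\fg''$ from the compact ones. The first is the sum of the $F^1_x\fg_\C$, and the second is the intersection of the $\overline{F^0_x\fg_\C}$, so $\gamma$ preserves both. The automorphism $g^{-1}\gamma$ of $\fg'$ preserves $F^1_x\fg_\C$ for all $x\in\calD$, and hence for all $x\in\check\calD$. It thus defines an endomorphism of the cotangent bundle of $\check\calD$. This bundle is Hermite--Einstein, so the endomorphism is parallel \cite{Kob} and is a scalar on each irreducible factor. Therefore $g^{-1}\gamma$ is a scalar on each simple factor of $\fg'$, and
$$\gamma\circ\ad\xi\circ\gamma^{-1}=\ad(g\xi)\qquad(\xi\in\fg').$$

Each $\Q$-simple factor of $\fg$ is a restriction of scalars from a totally real field and has a noncompact real factor \cite[2.3.4]{Del}. So the conjugates of $\fg'$ under $\Aut(\C/K)$ span $\fg_\C$. It follows that conjugation by $\gamma$ preserves $\ad(\fg\otimes K)$ and defines an automorphism $\rho$ of $\fg\otimes K$. On $\fg'$ both $\rho$ and $\bar\rho$ equal $g$, so $\rho=\bar\rho$ for the same reason. Hence $\rho$ is a rational automorphism of $\fg$. It preserves the lattice of those $\xi\in\fg$ for which $\ad\xi$ preserves the lattice in $\fg\otimes K$. Thus $g$ lies in the image of a fixed arithmetic subgroup of $\Aut\fg$, and this image is discrete in $\Aut\calD$.
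\end{proof}

\end{document}
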